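\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Stars}{\mathcal{S}}
\newcommand{\Reeb}{\mathrm{R}}
\newcommand{\MM}{\overline{\mathrm{M}}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Dg}{\mathrm{Dg}}
\newcommand{\im}{\mathrm{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Structure Theorem for the 1-Dimensional Mapper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
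Carri\`ere and Oudot showed that the features of the MultiNerve Mapper of a Morse-type function correspond to the points of the extended persistence diagram of its Reeb graph that avoid certain staircases. They gave two proofs, one through the Mayer--Vietoris pyramid and one through a sequence of operations on telescopes. We give a short proof that needs neither. An interval cover samples the extended filtration, and sampling rounds the diagram. One use of excision shows that the relevant part of the rounded diagram depends only on how the connected components of the pullback cover meet, and in this respect the Reeb graph and the MultiNerve Mapper agree. The staircases consist of the points that rounding sends onto or across the diagonal.
\end{abstract}

\section{Introduction}

A scalar field $f:X\to\R$ is often summarized by a graph. Its \emph{Reeb graph} follows the connected components of the level sets of~$f$. Its \emph{Mapper}~\cite{SMC07}, which is easier to build from data, replaces the level sets with the preimages of overlapping intervals. The Mapper has a limited resolution, so some branches and holes of the Reeb graph are lost. Which ones?

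Carri\`ere and Oudot~\cite[Theorem~4.3]{CO18} answered this question for the \emph{MultiNerve Mapper}, the variant that has one edge for each component of an overlap. Every feature of the Reeb graph is a point of its extended persistence diagram. The feature is lost exactly when this point lies in a \emph{staircase}, a region along the diagonal that depends only on the cover and on the type of the point. Their signature for the Mapper and its stability rest on this theorem. The purpose of this article is to prove it by elementary means.

\paragraph{Contributions.}
The proof has three steps.
\begin{itemize}
\item The Reeb graph and the MultiNerve Mapper carry natural open covers whose components meet in the same pattern (Lemma~\ref{lem:same}).
\item Each of these covers defines a finite filtration, whose diagram is a rounded copy of the extended persistence diagram. On the MultiNerve Mapper, rounding changes nothing (Lemma~\ref{lem:round}).
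\item The part of this diagram that describes trunks, branches and holes depends only on the pattern of components (Lemma~\ref{lem:key}). This takes one exact sequence, the same for holes and for upward branches.
\end{itemize}
We use no zigzag persistence, we never modify the space or the function, and we rely on no lemma of~\cite{CO18}. The bijections come out as explicit formulas. The proof includes infinite covers, and also critical values lying at endpoints of the cover, where the boundary of the staircases requires some care (Remark~\ref{rem:boundary}).

\paragraph{Related work.}
The two earlier proofs that we know are both in~\cite{CO18}. The first (Section~4.1 there) converts the diagrams into levelset zigzag barcodes. It then follows four types of intervals through the Mayer--Vietoris pyramid, using the Pyramid Theorem of Carlsson, de Silva and Morozov~\cite{CdSM09}. The second (Section~7 there) deforms $(X,f)$ by Merge, Split and Shift operations, and computes the effect of each operation on the diagram and on the MultiNerve Mapper. The picture of points snapping to a grid comes from that proof.

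Our ingredients have precedents. The description of the Reeb graph and of the Mapper by the components of preimages of intervals is the cosheaf viewpoint of de Silva, Munch and Patel~\cite{dSMP16}, Munch and Wang~\cite{MW16}, and Brown et al.~\cite{BBMW21}, who use it to study interleaving distances. Dey, M\'emoli and Wang~\cite{DMW17} proved that the first homology of a space surjects onto that of the nerve of a connected cover. That four subdiagrams of extended persistence are governed by $0$-dimensional data is a consequence of the Pyramid Theorem; see also Bendich et al.~\cite{BEMP13}, and Bauer, Botnan and Fluhr~\cite{BBF21} for a version with open sets. Our exact sequence is a relative Mayer--Vietoris sequence of the kind that makes up the pyramid. The effect of sampling on a diagram and the inclusion--exclusion formula for multiplicities are standard~\cite{CdSGO16}. What we add is the observation that a single dimension count from this sequence suffices, so that the pyramid need be neither built nor decomposed.

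\section{Background}

Homology is singular, with coefficients in $\Z_2$. As in~\cite{CO18}, connectedness and components refer to paths. For $g:Y\to\R$ and $J\subseteq\R$ we write $Y^J=g^{-1}(J)$. We use the exact sequence of a triple, and excision in the following form~\cite[Theorem~2.20]{Hatcher}: if $P,Q$ are open and $P\cup Q=Y$, then inclusion induces an isomorphism $H_*(P,P\cap Q)\cong H_*(Y,Q)$.

\subsection{Morse-Type Functions and Reeb Graphs}

A continuous function $f:X\to\R$ is \emph{of Morse type} if its level sets have finitely generated homology and there are finitely many \emph{critical values} that cut $\R$ into open intervals $T$ with the following property. There are a compact, locally connected space $E_T$ and a homeomorphism $\mu_T:E_T\times T\to X^T$ with $f(\mu_T(e,t))=t$, and $\mu_T$ extends continuously to $E_T\times\overline T$. In particular, $\im(f)$ is closed.

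The \emph{Reeb graph} $\Reeb$ is obtained from $X$ by collapsing each component of each level set to a point. We write $\pi:X\to\Reeb$ for the quotient map, and $\tilde f:\Reeb\to\R$ for the function with $f=\tilde f\circ\pi$. It is part of the setting of~\cite{CO18} that $\Reeb$ is a multigraph with finitely many cells, as described in~\cite{dSMP16}. Its vertices are the components of the critical level sets. Each component of $E_T$ gives an edge (a ray if $T$ is unbounded), parametrized by $t\mapsto\pi(\mu_T(e,t))$ for any $e$ in that component.

\subsection{Extended Persistence}

The \emph{extended filtration}~\cite{CEH09} of $g:Y\to\R$ has an \emph{ordinary} half, the spaces $Y^{(-\infty,s]}$ for increasing~$s$. This is followed by $Y=(Y,\emptyset)$, and then by a \emph{relative} half, the pairs $(Y,Y^{[t,+\infty)})$ for decreasing~$t$. When $g$ is of Morse type, the homology of this filtration is a finite direct sum of interval modules, or \emph{bars}, closed at birth and open at death~\cite{CEH09,CdSGO16}.

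The \emph{diagram} $\Dg(g)$ is the multiset that has a point $(x,y)$ for each bar born at the value $x$ and dying at the value~$y$. The point is in $\Ord$ if both ends of the bar are ordinary (then $x<y$), in $\Rel$ if both are relative (then $x>y$), and in $\Ext$ otherwise. We split $\Ext$ into $\Ext^+$, where $x\le y$, and $\Ext^-$, where $x>y$. Subscripts denote the homological dimension. The coordinates are critical values attained by~$g$, except that for unbounded $g$ an ordinary end may be $-\infty$ and a relative end may be $+\infty$. The points of $\Ext_0$ record the infimum and the supremum of $g$ on the components of~$Y$, so $\Ext_0=\Ext_0^+$.

\subsection{Covers}

Let $Z\subseteq\R$ be closed. An \emph{open interval of $Z$} is the intersection of $Z$ with an open interval of~$\R$. A \emph{minimal cover} of $Z$ is a cover $\I$ by such intervals that has no proper subcover. The \emph{gomics} of~\cite{CO18} are the minimal covers that satisfy a further genericity condition, which we do not need.

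Each element of $\I$ has a \emph{private point}, lying in no other element. Order the elements by these points. Being an interval, an element lies above the private points of the earlier elements and below those of the later ones. A compact subset of $Z$ is covered by finitely many elements, so it contains finitely many of the chosen points. We can therefore write $\I=(I_k)$, where $k$ runs over consecutive integers, and put $I_k=\emptyset$ for all other~$k$. The position of the private points shows that
\begin{itemize}
\item $I_k\cap I_l=\emptyset$ whenever $|k-l|\ge2$;
\item $I_{\le j}=\bigcup_{k\le j}I_k$ is an initial segment of $Z$, and $I_{\ge i}=\bigcup_{k\ge i}I_k$ is a final segment.
\end{itemize}
Hence the two \emph{rounding maps}
\[
\alpha(z)=\min\{k: z\in I_k\},\qquad \beta(z)=\max\{k: z\in I_k\}
\]
are non-decreasing on $Z$, and $z\in I_k$ if and only if $\alpha(z)\le k\le\beta(z)$. An unbounded interval is considered to contain its infinite ends. If $\pm\infty$ lies in no $I_k$, we set $\alpha(\pm\infty)=\beta(\pm\infty)=\pm\infty$.

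\section{MultiNerve Mapper}

\begin{definition}
A \emph{chain} on a space $Y$ is an open cover $\U=(U_k)$, indexed by consecutive integers, such that $U_k\cap U_l=\emptyset$ whenever $|k-l|\ge2$. Its \emph{multigraph} $\G(\U)$ has a vertex at height $k$ for each component of $U_k$. It has an edge for each component of $U_k\cap U_{k+1}$, joining the two vertices that contain that component.
\end{definition}

Let $f:X\to\R$ be of Morse type and let $\I$ be a minimal cover of $\im(f)$. The \emph{MultiNerve Mapper} is $\MM=\G(f^{-1}(\I))$. This is the multinerve~\cite{CGG12} of the cover of $X$ by the components of the sets $f^{-1}(I_k)$. Let $\m:\MM\to\R$ be the height, extended linearly along the edges. In~\cite{CO18} the height $k$ is replaced with the midpoint of $I_k\setminus(I_{k-1}\cup I_{k+1})$. These midpoints increase with $k$, so this only relabels the coordinates of $\Dg(\m)$.

\begin{lemma}\label{lem:same}
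The chains $\tilde f^{-1}(\I)$ on $\Reeb$ and $\Stars=\big(\m^{-1}((k-1,k+1))\big)_k$ on $\MM$ both have multigraph~$\MM$.
\end{lemma}

\begin{proof}
The components of the elements of $\Stars$ are the open stars of the vertices of $\MM$, and the components of their overlaps are the open edges. So $\G(\Stars)=\MM$.

For the other chain, it suffices to show that $\pi:X^J\to\Reeb^J$ is bijective on components for every interval~$J$, since $\pi$ commutes with inclusions. This is standard (see e.g.~\cite{dSMP16,PCC26}). Surjectivity is clear. Two points in the same component of $\Reeb^J$ are joined by finitely many segments of edges. Each segment lifts to a path $t\mapsto\mu_T(e,t)$ in $X^J$. The fibers of $\pi$ are connected, so these lifts can be joined to one another and to any preimages of the two points.
\end{proof}

In particular, $\MM$ has finitely many cells over each bounded set of heights. If $\I$ is infinite, then far from the critical values $\MM$ consists of finitely many rays, because $X$ is a product there. So $\m$ is of Morse type in all cases.

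\begin{lemma}\label{lem:components}
Let $\U$ be a chain and $L$ a set of consecutive indices. The components of $\bigcup_{k\in L}U_k$ correspond bijectively to the components of the subgraph of $\G(\U)$ spanned by the heights in~$L$: a component of the subgraph corresponds to the union of its vertices.
\end{lemma}

\begin{proof}
Vertices are connected sets and adjacent vertices meet, so each such union is connected. Conversely, by compactness, a path in $\bigcup_{k\in L}U_k$ splits into finitely many arcs, each contained in a vertex of the subgraph. Vertices that share a point are equal or adjacent, so all the vertices of the subgraph met by the path lie in one of its components.
\end{proof}

\section{Structure of the MultiNerve Mapper}

\subsection{Topology of the MultiNerve Mapper}

For an interval $J$, let $Q_J^+=\{(x,y)\in J\times J: x\le y\}$ and $Q_J^-=\{(x,y)\in J\times J: y<x\}$. The \emph{staircases} of $\I$ are
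\[
Q_O^\I=\bigcup_k Q^+_{I_k\setminus I_{k-1}},\qquad
Q_R^\I=\bigcup_k Q^-_{I_k\setminus I_{k+1}},\qquad
Q_{E^-}^\I=\bigcup_k Q^-_{I_k}.
\]
In the notation of~\cite{CO18}, for $I=I_k$ we have $I_k\setminus I_{k-1}=\tilde I\cup I_\cap^+$ and $I_k\setminus I_{k+1}=\tilde I\cup I_\cap^-$.

\begin{theorem}[Carri\`ere and Oudot]\label{th:main}
Let $f:X\to\R$ be of Morse type and let $\I$ be a minimal cover of $\im(f)$, for instance a gomic. The following maps are bijections of multisets:
\[
\begin{array}{lrcll}
{\rm (i)} & \Ord_0(\tilde f)\setminus Q_O^\I &\longrightarrow& \Ord_0(\m), & (x,y)\mapsto(\alpha(x),\alpha(y));\\[0.4em]
{\rm (ii)} & \Rel_1(\tilde f)\setminus Q_R^\I &\longrightarrow& \Rel_1(\m), & (x,y)\mapsto(\beta(x),\beta(y));\\[0.4em]
{\rm (iii)} & \Ext_1^-(\tilde f)\setminus Q_{E^-}^\I &\longrightarrow& \Ext_1^-(\m), & (x,y)\mapsto(\alpha(x),\beta(y));\\[0.4em]
{\rm (iv)} & \Ext_0^+(\tilde f) &\longrightarrow& \Ext_0^+(\m), & (x,y)\mapsto(\alpha(x),\beta(y)).
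\end{array}
\]
\end{theorem}

\begin{remark}\label{rem:boundary}
\normalfont
The statement in~\cite{CO18} defines $Q_J^\pm$ with the closure of $J$ in place of~$J$. The two definitions remove the same points unless a critical value is an endpoint of some $I_k$ that does not contain it. In that case $J$ itself must be used, as it is for the cells in~\cite[Section~7.5]{CO18}. For example, take a circle spanning the heights $[0,1]$, attach segments spanning $[-1,0]$ and $[1,2]$, and use the cover $[-1,\frac13)$, $(0,1)$, $(\frac23,2]$. Then $\MM$ is a $4$-cycle, although the point $(1,0)$ of the hole lies in $Q^-_{[0,1]}$.
\end{remark}

To prove the theorem, we attach a diagram to every finite chain.

\begin{definition}
Let $\U=(U_1,\dots,U_n)$ be a chain on $Y$, and put $U_{\le j}=\bigcup_{k\le j}U_k$ and $U_{\ge i}=\bigcup_{k\ge i}U_k$. The \emph{filtration} $F_0\subseteq\dots\subseteq F_{2n}$ of $\U$ is
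\[
\emptyset\subseteq U_{\le1}\subseteq\dots\subseteq U_{\le n}=(Y,\emptyset)\subseteq(Y,U_{\ge n})\subseteq\dots\subseteq(Y,U_{\ge1}).
\]
The term $U_{\le k}$ is ordinary, the term $(Y,U_{\ge k})$ is relative, and both have \emph{label}~$k$. The \emph{diagram} $\Dg(\U)$ records each bar of $H_*(F_\bullet)$ by the labels of the terms at which it is born and dies. It splits into $\Ord$, $\Rel$ and $\Ext^\pm$ as before.
\end{definition}

\begin{lemma}\label{lem:round}
Let $g:Y\to\R$ be of Morse type and let $\I$ be a finite minimal cover of $\im(g)$. Then $\Dg(g^{-1}(\I))$ is obtained from $\Dg(g)$ by applying $\alpha$ to the ordinary ends and $\beta$ to the relative ends, and then discarding the points of $\Ord$ and $\Rel$ that land on the diagonal.
\end{lemma}

\begin{proof}
Singular simplices have compact images, $I_{\le j}$ is an initial segment, and $I_{\ge i}$ is a final segment. Hence, compatibly with the maps of the filtrations,
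\[
H_*(Y^{I_{\le j}})=\varinjlim_{s\in I_{\le j}}H_*(Y^{(-\infty,s]}),\qquad
H_*(Y,Y^{I_{\ge i}})=\varinjlim_{t\in I_{\ge i}}H_*(Y,Y^{[t,+\infty)}).
\]
Direct limits commute with direct sums, so we may treat one bar at a time. An ordinary end $z$ has been reached at the ordinary term with label $j$ exactly when $z\in I_{\le j}$, which first happens for $j=\alpha(z)$. A relative end $z$ has been reached at the relative term with label $i$ exactly when $z\in I_{\ge i}$, which first happens for $i=\beta(z)$. The bar vanishes if and only if both of its ends are first reached at the same term.
\end{proof}

\begin{lemma}\label{lem:key}
Let $\U$ be a finite chain whose filtration has finite-dimensional $H_0$ and $H_1$. The subdiagrams $\Ord_0$, $\Ext_0$, $\Rel_1$ and $\Ext_1^-$ of $\Dg(\U)$ depend only on the multigraph $\G(\U)$ with its heights.
\end{lemma}

\begin{proof}
Consider the sets $U_{\le j}\cap U_{\ge i}$ with $i\le j+1$. They include $Y$, $\emptyset$, and all the $U_{\le j}$ and $U_{\ge i}$. For $i\le j$ the set is $U_i\cup\dots\cup U_j$, whose components are given by Lemma~\ref{lem:components}. For $i=j+1$ it is $U_j\cap U_{j+1}$, whose components are edges of $\G(\U)$. So $\G(\U)$ determines the components of these sets and the inclusions among those components. The components of $P$ that miss $P'$ form a basis of $H_0(P,P')$. Therefore
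\begin{equation}\label{eq:H0}
\text{$\G(\U)$ determines $H_0$ of all pairs of these sets, and the maps induced by inclusions.}
\end{equation}
In particular it determines the module $H_0(F_\bullet)$, hence $\Ord_0$ and $\Ext_0$.

In dimension~$1$, for $p\le q$, let $c(p,q)$ be the dimension of the cokernel of $H_1(F_p)\to H_1(F_q)$. It counts the bars present at $F_q$ and born after $F_p$. So the number of bars born at $F_b$ and dying at $F_d$ is
\begin{equation}\label{eq:mult}
c(b-1,d-1)-c(b,d-1)-c(b-1,d)+c(b,d).
\end{equation}
For a point of $\Rel_1$ or $\Ext_1^-$, each term $c(p,q)$ of~\eqref{eq:mult} has
\[
F_p=(P,P'),\quad F_q=(Y,Q),\qquad\text{where } P=U_{\le j},\ Q=U_{\ge i}\text{ and } i\le j+1.
\]
Indeed, for a relative point we have $j=n$. For an extended point $(x,y)$ with $x>y$ we have $j\in\{x-1,x\}$ and $i\in\{y,y+1\}$. Thus $P\cup Q=Y$, and excision gives $H_1(P,P\cap Q)\cong H_1(Y,Q)$. The exact sequence of the triple $(P,P\cap Q,P')$ becomes
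\[
H_1(P,P')\longrightarrow H_1(Y,Q)\longrightarrow H_0(P\cap Q,P')\longrightarrow H_0(P,P').
\]
So $c(p,q)$ is the dimension of the kernel of the last map, which $\G(\U)$ determines by~\eqref{eq:H0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose first that $\I$ is finite. By Lemma~\ref{lem:round}, the diagram of the chain $\tilde f^{-1}(\I)$ is the rounded diagram of~$\tilde f$. By the same lemma, $\Dg(\Stars)=\Dg(\m)$, because the coordinates of $\Dg(\m)$ are integers and an integer $k$ lies in only one interval of the cover, namely $(k-1,k+1)$. The two chains have the same multigraph by Lemma~\ref{lem:same}. So, by Lemma~\ref{lem:key}, \emph{$\Dg(\m)$ and the rounded diagram of $\tilde f$ have the same $\Ord_0$, $\Ext_0$, $\Rel_1$ and $\Ext_1^-$}.

The same holds when $\I$ is infinite. Choose $N$ so that $(-N,N)$ contains every finite coordinate of $\Dg(\m)$ and every finite value of $\alpha$ and $\beta$ on the coordinates of $\Dg(\tilde f)$. In both covers, merge the elements of index at least $N$ into one, and likewise those of index at most $-N$. By Lemma~\ref{lem:components}, the two resulting finite chains still have the same multigraph, so the previous paragraph applies to them. The only effect of merging on the rounded diagrams is to write $\pm N$ for $\pm\infty$.

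It remains to see what rounding does to a point $(x,y)$ of $\Dg(\tilde f)$.
\begin{itemize}
\item An ordinary point is discarded if and only if $\alpha(x)=\alpha(y)$, that is, $x,y\in I_k\setminus I_{k-1}$ for some~$k$. This proves~(i).
\item A relative point is discarded if and only if $\beta(x)=\beta(y)$, that is, $x,y\in I_k\setminus I_{k+1}$ for some~$k$. This proves~(ii).
\item A point of $\Ext^+$ stays in $\Ext^+$, since $\alpha(x)\le\alpha(y)\le\beta(y)$. As $\Ext_0=\Ext_0^+$, this proves~(iv).
\item A point of $\Ext^-$ leaves $\Ext^-$ if and only if $\alpha(x)\le k\le\beta(y)$ for some~$k$. Since $\alpha(y)\le\alpha(x)$ and $\beta(y)\le\beta(x)$, this means that $x,y\in I_k$. No point enters $\Ext^-$, by the previous item. This proves~(iii).\qedhere
\end{itemize}
\end{proof}

\subsection{Reading the signature from the function}

The proof applies equally well with the chain $f^{-1}(\I)$ on $X$ in place of $\tilde f^{-1}(\I)$, since its multigraph is $\MM$ by definition. Theorem~\ref{th:main} therefore also holds with $f$ in place of~$\tilde f$. This is the second form of the signature in~\cite[Section~4.2]{CO18}, which is obtained there from a separate comparison of $\Dg(f)$ with $\Dg(\tilde f)$.

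\section{Conclusion}

The structure theorem follows from two facts: a cover rounds the extended persistence diagram, and the multigraph of the cover determines four of the rounded subdiagrams. The argument also explains the shape of the staircases. Sublevel sets reach a value through the first interval that contains it, and superlevel sets through the last one. Downward branches, upward branches and holes have two ordinary ends, two relative ends, and one end of each kind, respectively, which is why three different staircases appear.

\end{document}
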